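# Interaction-induced moiré lattices: from localized pairs to asymptotic many-body localization

Claude

*Autonomous unpublished manuscript*

## Abstract

We study fermions on two incommensurate periodic lattices, coupled only by a Gaussian density–density interaction of strength $G$. Exact diagonalization with at most five particles or holes has suggested many-body localization (MBL) when $G$ dominates the hopping $J$. We prove localization results that hold at arbitrary system size, with both layers mobile. An isolated interlayer pair is localized for all times. At any filling and in every state, the occupations of all but a vanishing fraction of short interlayer bonds are conserved up to times $\exp[(\ln G/J)^{1+\gamma}]$. Any $\gamma<2/3$ is allowed for the golden-mean chain in the deep-lattice limit, and any $\gamma<1/2$ for twisted two-dimensional bilayers of bounded interaction range. At fixed particle number the time is a stretched exponential in $G/J$. We also show that the logarithmic light cone of conventional MBL fails in the chain at every coupling.

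## I. Introduction

Two optical lattices can form a moiré pattern without exchanging particles. If they are coupled by a short-range interaction, the interaction energy varies with their local alignment. This mechanism was first studied for ground states [2]. Yang, Xu, Ying and Zhu [1] proposed that it also localizes highly excited states. They diagonalized a chain with 16 and 26 sites in its two layers, containing at most five particles or holes, and reported ergodic, critical and MBL regimes. They left finite-size scaling open and conjectured that localization extends to twisted planar lattices. Numerical evidence for localization by *random* interactions had been found earlier [3–5].

Rigorous results mostly concern external fields. For random spin chains, MBL has been proved under an assumption on level spacings [6,7]. Without that assumption, local quantities are conserved up to times $\exp[c(\ln W)^{1+\gamma}]$ at disorder strength $W$, for any $\gamma<1$ [8]. Such behavior is called asymptotic localization [9]. For a chain in a quasiperiodic field, Sun [10] recently improved the Lieb–Robinson bound by a factor of this form with $\gamma<1/2$, after excluding a coupling-dependent set of frequencies. Localization of two interacting particles is also known in an external quasiperiodic potential [11].

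These results do not apply to the moiré bilayer. A particle moves freely wherever the other layer is empty, so no choice of parameters keeps all energy denominators away from zero. Prethermalization theorems [12] conserve a few extensive sums, such as the doublon number, but do not keep particles in place.

We therefore work with the occupations $n_xn_y$ of individual interlayer bonds. Incommensurability gives every bond a different separation, and distinct translates of a Gaussian are linearly independent. We use this to show that the energy of a typical bond cannot be compensated by moving a limited number of particles, however many other processes are resonant. This yields a thermodynamic-limit version of the localization proposed in Ref. [1], and a finite-time version of its two-dimensional conjecture.

Section II defines the model, and Sec. III treats one pair for infinite times. Section IV states the main theorem at finite filling, and Sec. V proves it on the configuration graph. Section VI shows that conventional MBL fails, and Sec. VII lists what remains open.

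## II. Model Hamiltonian and parameter regimes

Upper sites $x$ lie in a lattice $\Gamma_\uparrow\subset\mathbb R^d$. Lower sites $y$ lie in $\Gamma_\downarrow+\theta$, where the offset $\theta$ is arbitrary. We consider two geometries:

- The *chain* has $\Gamma_\uparrow=\mathbb Z$ and $\Gamma_\downarrow=\beta\mathbb Z$, with $0<\beta<1$.
- The *twisted bilayer* has a square or triangular lattice $\Gamma_\uparrow$ of unit spacing and a rotated copy $\Gamma_\downarrow$.

The Hamiltonian of Ref. [1] is $H=D+V$, where

$$
D=\sum_{x,y}U(x-y)\,n_xn_y,\qquad V=-\sum_\sigma J_\sigma\sum_{\langle z,z'\rangle_\sigma}(b_z^\dagger b_{z'}+\mathrm{h.c.}). \tag{1}
$$

Here $U(r)=Ge^{-a|r|^2}$ for $|r|\le R_c$ and $U(r)=0$ otherwise. The cutoff $R_c$ may be infinite. We take $G,J_\sigma>0$ and $a\ge a_0>0$, and write $J=\max J_\sigma$. A *bond* is a pair $(x,y)$. Its separation is $r=x-y$ and its occupation is $B=n_xn_y$.

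Unless stated otherwise, we assume that for some $\kappa,\tau>0$,

$$
|x'-y'|\ge\kappa(|x'|+|y'|)^{-\tau}\quad\text{for all }(x',y')\in\Gamma_\uparrow\times\Gamma_\downarrow,\ (x',y')\neq(0,0). \tag{2}
$$

The *golden chain* has $\beta=(\sqrt5-1)/2$, which Ref. [1] approximates by $233/377$. It satisfies (2) with $\tau=1$. Almost every twist angle satisfies (2) with $\tau=5$, by the Borel–Cantelli lemma.

We will study bonds with $|r|\le\rho$, for a fixed $0<\rho\le R_c$. Define

$$
u=Ge^{-a\rho^2},\qquad \varepsilon=J/u=e^{-\Lambda},\qquad R=\min\{R_c,\ \rho+1+\sqrt{\Lambda/a}\}. \tag{3}
$$

Strong coupling means large $\Lambda$, and $R$ is the effective interaction range. Constants $c,C$ may depend on the geometry and on fixed parameters. They never depend on $\varepsilon$, $\theta$ or the sample size.

Let $w(\ell)$ be the largest total interaction of one site with the sites at distance greater than $\ell$. For $b\ge0$ and $|r|>b+1$ we have $|r|^2-b^2\ge|r|$, so $w(b+1)\le CGe^{-ab^2}$. Taking $b=\rho+m\sqrt{\Lambda/a}$ gives

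$$
w(mR)\le Cu\,\varepsilon^m\qquad(m\ge1). \tag{4}
$$

If $R=R_c$, the left side is zero.

In Ref. [1] the parameters depend on the lattice depth $s$. For the golden chain, its Eqs. (2)–(5) give

$$
a=\tfrac{\pi^2}{4}(1+\beta^{-2})\sqrt s\approx8.93\sqrt s,\qquad \ln(G/J)=2.07\sqrt s+O(\ln s).
$$

We call $s\to\infty$ the *deep-lattice limit*. For $\rho<0.48$, both $\Lambda$ and $a$ grow like $\sqrt s$, so $R$ stays bounded without a cutoff. This range includes $\rho=\beta/2$, for which every upper site has a bond.

## III. Interaction-induced pair localization

Consider one particle in each layer of the infinite chain, with $a$ fixed and $R_c=\infty$. Let $n\in\mathbb Z^2$ record their displacements from a bond of separation $\xi$. As in Ref. [1], the problem becomes a single-particle Hamiltonian on $\ell^2(\mathbb Z^2)$,

$$
h(\xi)=V+U(\xi+\omega\cdot n),\qquad\omega=(1,-\beta).
$$

Write $e_0$ for the state at $n=0$ and $|n|=|n_1|+|n_2|$.

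**Theorem 1.** *For almost every $r$ and all sufficiently small $J/G$ (depending on $r$), $h(r)$ has an eigenvector $\psi$ with*

$$
\psi(0)=1,\qquad\sum_{n\ne0}|\psi(n)|e^{|n|}\le2(J/G)^{1/4}.
$$

*Consequently $|\langle e_0,e^{-ith(r)}e_0\rangle|\ge1-8(J/G)^{1/2}$ for all $t$.*

The proof is a multiscale argument in the tradition of Refs. [13].

*Proof.* Set $G=1$. By reflection we may take $r>0$. For almost every $r$, after adjusting $\kappa$ and $\tau$, we have $|2r+\omega\cdot n|\ge\kappa(1+|n|)^{-\tau}$ for all $n$. We use the norms

$$
\|\phi\|_\mu=\sum_n|\phi(n)|e^{\mu|n|},\qquad\|A\|_\mu=\sup_{n'}\sum_n|A(n,n')|e^{\mu|n-n'|}.
$$

They are submultiplicative, and $\|V\|_\mu\le CJ$ for $\mu\le2$. Put $\delta_0=J^{1/4}$, $\delta_{k+1}=\delta_k^5$ and $\mu_k=1+2^{-k}$. The resonant sites at scale $k$ are

$$
S_k(\xi)=\{n:\ \big||\xi+\omega\cdot n|-r\big|<\delta_k\}.
$$

For two such sites, $\omega\cdot(n-n')$ is within $2\delta_k$ of $0$ or $\pm2r$. Distinct resonant sites are therefore at least $L_k=c\delta_k^{-1/\tau}$ apart. For small $J$ and every $k$,

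$$
\vartheta_k:=e^{-(\mu_k-\mu_{k+1})L_k}\le\delta_{k+1}^{10}.
$$

Given an energy $E_k$, let $g_k(\xi)$ be the inverse of $h(\xi)-E_k$ restricted to the complement of $S_k(\xi)$, extended by zero. For $|\xi-r|<\delta_k$ define

$$
\psi_k(\xi)=e_0-g_k(\xi)Ve_0,\qquad\Phi_k(\xi)=\langle e_0,(h(\xi)-E_k)\psi_k(\xi)\rangle.
$$

Thus $\psi_k$ equals $e_0$ on $S_k$ and solves the eigenvalue equation elsewhere. We construct $E_k$ inductively so that:

(a) $\|g_k(\xi)\|_{\mu_k}\le\delta_k^{-2}$ for all real $\xi$;

(b) $\|\psi_k(\xi)-e_0\|_{\mu_k}\le\delta_0+\dots+\delta_k$ for $|\xi-r|<\delta_k$;

(c) $\Phi_k(r)=0$.

*Initial scale.* If $|E-U(r)|\le J^{1/2}$, the diagonal entries of $h-E$ off $S_0$ have modulus at least $c\delta_0$. A Neumann series gives $\|g_0\|_{\mu_0}\le C/\delta_0$, which implies (a) and (b). Since $\Phi_0(r)=U(r)-E+O(J^{7/4})$, some $E_0$ in this interval satisfies (c).

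*Variation of $\Phi_k$.* Assume (a)–(c) at scale $k$. Then

$$
(h(\xi)-E_k)\psi_k(\xi)=\Phi_k(\xi)e_0+\chi,\qquad\|\chi\|_{\mu_{k+1}}\le\vartheta_k, \tag{5}
$$

because $\chi$ is the restriction of $V\psi_k$ to $S_k\setminus\{0\}$. Pair (5) with $\psi_k(r)$, and subtract the same identity with $\xi$ and $r$ exchanged. This gives

$$
\Phi_k(\xi)=\langle\psi_k(r),(h(\xi)-h(r))\psi_k(\xi)\rangle+O(\vartheta_k)
=U(\xi)-U(r)+O(\delta_0^2|\xi-r|+\vartheta_k).
$$

Since $U'(r)\ne0$, it follows that $|\Phi_k(\xi)|\ge c\delta_{k+1}$ when $\delta_{k+1}\le|\xi-r|<\delta_k$.

*Restoring sites.* For any real $\xi$, let $Q$ be the restriction of $h-E_k-Vg_kV$ to $S_k\setminus S_{k+1}$. By translation and reflection covariance, its diagonal entry at $n$ is $\Phi_k(|\xi+\omega\cdot n|)$. Its off-diagonal part has $\mu_{k+1}$-norm at most $\delta_k^{-2}\vartheta_k$. Hence $\|Q^{-1}\|_{\mu_{k+1}}\le C/\delta_{k+1}$. By the Schur complement formula, the inverse of $h-E_k$ off $S_{k+1}$ is

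$$
g'=g_k+(1-g_kV)Q^{-1}(1-Vg_k),\qquad\|g'\|_{\mu_{k+1}}\le C\delta_k^{-9}\le\tfrac12\delta_{k+1}^{-2}.
$$

For $|\xi-r|<\delta_{k+1}$ the new trial vector is $\psi'=\psi_k-g'\chi$. This replacement changes both the vector and $\Phi$ by at most $\delta_{k+1}^8$.

*Adjusting the energy.* For $|E-E_k|\le\delta_{k+1}^8$, the inverse off $S_{k+1}$ has norm at most $\delta_{k+1}^{-2}$. By the resolvent identity, the trial vector $\psi$ at energy $E$ differs from $\psi'$ by at most $2\delta_{k+1}^6$. Moreover $\partial_E\Phi=-\sum_n\psi(n)^2\le-1$. So some $E_{k+1}$ in this interval satisfies (c), and (a) and (b) hold there.

The sequences $E_k$ and $\psi_k(r)$ converge, and (5) shows that the limit is an eigenpair. After normalization, its squared overlap with $e_0$ is at least $1-4\delta_0^2$. This gives the bound on the return amplitude. ∎

Incommensurability is necessary for this result.

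**Proposition 1.** *Let $\beta=p/q$ in lowest terms, and fix $G$ and $J_\downarrow/J_\uparrow$. For $r$ outside a discrete set, the return amplitude tends to zero as $J\to0$ at a time of order $J^{-(p+q)}$.*

*Proof.* The operator $h(r)$ commutes with translation by $(p,q)$. Its Bloch fiber at momentum $k$ has potential $U(r+l/q)$, $l\in\mathbb Z$. If $2qr\notin\mathbb Z$, then $U(r)$ is a simple isolated eigenvalue at $J=0$, and analytic perturbation theory applies. Dependence on $k$ first arises from the monotone paths between $0$ and $\pm(p,q)$:

$$
E(k)=\mathrm{const}+2(-1)^{p+q}A(r)J_\uparrow^pJ_\downarrow^q\cos k+O(J^{p+q+1}).
$$

Here $A(r)$ is the sum, over monotone paths from $0$ to $(p,q)$, of the products of $[U(r)-U(r+\omega\cdot n)]^{-1}$ over their interior sites. It is meromorphic, and positive for $|r|<1/(2q)$, so its zeros are isolated. At $t=t'/(2|A|J_\uparrow^pJ_\downarrow^q)$ the modulus of the return amplitude tends to $|\int_0^{2\pi}e^{it'\cos k}dk/2\pi|$. Choose $t'$ to be a zero of this Bessel function. ∎

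## IV. Interaction-induced asymptotic MBL

We now allow any finite sample and any particle numbers. If layer $\sigma$ has $L_\sigma$ sites and $N_\sigma$ particles, the number of *carriers* is $\sum_\sigma\min(N_\sigma,L_\sigma-N_\sigma)$.

**Theorem 2.** *Choose the integer $K$ from one of the following cases, with $\gamma>0$ or $N$ fixed.*

| Case | Hypothesis | $K$ |
|---|---|---|
| A | Chain or twisted bilayer, $R$ bounded | $\lfloor\Lambda^\gamma\rfloor$, $\gamma<1/2$ |
| B | Golden chain, $a/\Lambda$ bounded away from zero | $\lfloor\Lambda^\gamma\rfloor$, $\gamma<2/3$ |
| C | Chain, no condition on $R$ | $\lfloor\Lambda^\gamma\rfloor$, $\gamma<1/6$ |
| D | As in A, in a sector with at most $N$ carriers | $\lfloor\varepsilon^{-c/N^2}\rfloor$ |

*For all large $\Lambda$ there is a Jordan measurable set $\mathcal E$ of measure at most $e^{-\sqrt\Lambda}$, independent of the sample and of $\theta$, with the following property. For every bond with $|r|\le\rho$ and $r\notin\mathcal E$, there is a self-adjoint operator $\tilde B$ such that*

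$$
\|\tilde B-B\|\le\tfrac12\varepsilon^{1/2},\qquad\|[H,\tilde B]\|\le J\varepsilon^{K/2}. \tag{6}
$$

*Consequently,*

$$
\|B(t)-B\|\le2\varepsilon^{1/2}\qquad\text{for }|t|\le T:=J^{-1}\varepsilon^{-(K-1)/2}. \tag{7}
$$

We call these bonds *nonresonant*. The norms are operator norms, restricted to the sector in case D, so (7) holds for every initial state.

Case B is the deep-lattice limit of Ref. [1], where it gives $JT\ge\exp(s^{5/6-o(1)})$. Case D covers the carrier numbers diagonalized there, on lattices of any size.

Equation (6) also constrains exact eigenstates. For each eigenstate $|n\rangle$ it gives

$$
\sum_{m:\,|E_m-E_n|\ge1/T}|\langle m|B|n\rangle|^2\le\big(\|\tilde B-B\|+T\|[H,\tilde B]\|\big)^2\le3\varepsilon.
$$

To obtain statements about densities, take the sample $[-L,L]^d$. Draw an initial configuration with independent occupations of means $\nu_\uparrow,\nu_\downarrow\in(0,1)$. This ensemble $\langle\cdot\rangle$ is stationary. Let $\mathcal C(t)$ be the average over upper sites of

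$$
\mathcal C_x(t)=\frac{\langle n_x(t)n_x\rangle-\nu_\uparrow^2}{\nu_\uparrow(1-\nu_\uparrow)}.
$$

Let $S_1(t)$ be the mean participation entropy of the evolved configuration, that is, the mean Shannon entropy of its distribution in the occupation basis. Reference [1] applies this diagnostic to eigenstates.

**Corollary.** *Take $L\to\infty$ first and then the strong-coupling limit.*

*(i) Consider the chain with fixed $a$ and no cutoff, and let $0<\gamma<1/6$. Then $\mathcal C(t)\to1$ and $S_1(t)/L\to0$, uniformly for $J|t|\le\exp[(\ln G/J)^{1+\gamma}]$.*

*(ii) In cases A–C, suppose that every point of $\mathbb R^d$ lies within distance $\rho$ of $\Gamma_\downarrow$. Then, uniformly for $0<t_0\le T$,*

$$
\frac1{t_0^2}\int_0^{t_0}\!\!\int_0^{t_0}\mathcal C(t-t')\,dt\,dt'\ \ge\ \frac{\nu_\downarrow(1-\nu_\uparrow)}{1-\nu_\uparrow\nu_\downarrow}-o(1). \tag{8}
$$

The right side of (8) is $1/3$ at half filling. It tends to one as the lower layer fills, in line with the filling dependence observed in Ref. [1].

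*Proof.* In both geometries, (2) implies that the two reciprocal lattices share no nonzero vector. By Weyl's theorem, each layer is equidistributed modulo the other lattice. The limiting fraction of sites with a bond in $\mathcal E$ is therefore at most $C|\mathcal E|$, for every $\theta$. We discard these sites and those near the boundary.

(i) Fix $\rho$ and use case C with a slightly larger $\gamma$. Each remaining site $z$ has at least $\lfloor2\rho\rfloor$ nonresonant bonds, and $n_z\ge B$ for each of them. Let $p_z(t)$ be the probability that $z$ is found empty at time $t$, given that it was initially occupied. By (7),

$$
p_z(t)\le(1-\min_\sigma\nu_\sigma)^{\lfloor2\rho\rfloor}+2\varepsilon^{1/2}.
$$

We have $\mathcal C_x=1-p_x/(1-\nu_\uparrow)$. By stationarity, the occupation of a site in layer $\sigma$ changes with probability $2\nu_\sigma p_z$. Now $S_1$ is the conditional entropy of the final configuration given the initial one. It is therefore at most the sum over all sites of the binary entropies of these probabilities. Let $L$, $G/J$ and $\rho$ tend to infinity in that order.

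(ii) Each remaining upper site $x$ has a nonresonant bond $B$. Put $\bar n=t_0^{-1}\int_0^{t_0}(n_x(t)-\nu_\uparrow)\,dt$. Stationarity and (7) give

$$
\langle\bar nB\rangle=\nu_\uparrow\nu_\downarrow(1-\nu_\uparrow)+O(\varepsilon^{1/2}).
$$

By Cauchy–Schwarz, $\langle\bar n^2\rangle\ge|\langle\bar nB\rangle|^2/\mathrm{Var}\,B$. Substituting $\mathrm{Var}\,B=\nu_\uparrow\nu_\downarrow(1-\nu_\uparrow\nu_\downarrow)$ proves (8). ∎

## V. Dressed bonds on the configuration graph

As in Ref. [1], regard $H$ as a tight-binding model whose vertices are the occupation configurations $\alpha$. A bond $(x_0,y_0)$ divides this graph into the parts $B=0$ and $B=1$. We need to control energy differences only between the two parts.

### A. Construction of the dressed bond

Let $D_0$ contain the interactions of length at most $R$. Let $V_m$ contain those of length in $(mR,(m+1)R]$, and add the hopping to $V_1$. Then $H=D_0+\sum_{m\ge1}V_m$. Set

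$$
\delta=\varepsilon^{1/4},\qquad\Delta=\delta u,\qquad\ell_k=\rho+k(3R+1),\qquad\ell=\ell_K.
$$

By (4), the terms of $V_m$ that meet the ball of radius $\ell$ about $x_0$ have total row-sum norm at most $C\ell^du\varepsilon^m$. This is at most $\Delta\zeta^m/2$, where $\zeta=C'\ell^d\varepsilon^{3/4}$. In all four cases $12\zeta\le\varepsilon^{2/3}$ for large $\Lambda$, provided $c$ in case D is small.

**Lemma 1.** *Fix a particle-number sector. Suppose that $|D_0(\alpha)-D_0(\alpha')|\ge\Delta$ whenever $B(\alpha)\ne B(\alpha')$ and $\alpha,\alpha'$ differ on at most $2K$ sites, all within distance $\ell$ of $x_0$. Then (6) holds in this sector.*

*Proof.* We use Nenciu's recursion for almost invariant projections [14]. Put $P_0=B$, and for $1\le k\le K$ define

$$
Y_k=\sum_{j=1}^{k-1}P_jP_{k-j},\qquad W_k=\sum_{m=1}^k[V_m,P_{k-m}],\qquad P_k=(1-2B)Y_k+X_k.
$$

Here

$$
X_k(\alpha,\alpha')=-\frac{W_k(\alpha,\alpha')}{D_0(\alpha)-D_0(\alpha')}
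$$

if $B(\alpha)\ne B(\alpha')$ and the denominator has modulus at least $\Delta$. All other entries of $X_k$ are zero. These operators conserve both particle numbers.

*Locality.* By induction, $P_k$ is supported within distance $\ell_k$ of $x_0$ and changes at most $2k$ occupations. Indeed, commutation with $V_m$ enlarges a support by at most $(m+1)R+1$ and adds at most one hop. The denominator depends only on occupations within distance $R$ of the changed sites. The total growth is at most $m(3R+1)$. By the hypothesis, the condition on the denominator thus removes no nonzero entry in our sector.

*Algebra.* Let $H_\lambda=D_0+\sum_m\lambda^mV_m$ and $P=\sum_{j<k}\lambda^jP_j$. Assume inductively that $P^2-P$ and $[H_\lambda,P]$ vanish below order $\lambda^k$. Their coefficients at order $\lambda^k$ are then $Y_k$ and $W_k$.

Since $P$ commutes with $P^2-P$, we have $[B,Y_k]=0$. The identity

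$$
[H_\lambda,P^2-P]=P[H_\lambda,P]+[H_\lambda,P]P-[H_\lambda,P]
$$

gives $[D_0,Y_k]=(2B-1)W_k^{\rm diag}$, where $W_k^{\rm diag}$ is the block-diagonal part of $W_k$ with respect to $B$. Together with the definition of $X_k$, these relations yield

$$
BP_k+P_kB+Y_k=P_k,\qquad[D_0,P_k]+W_k=0.
$$

This advances the induction. It also shows that each $P_k$ is self-adjoint in the sector.

*Bounds.* Let $p_k=\max_\alpha\sum_{\alpha'}|P_k(\alpha,\alpha')|$. This norm is submultiplicative, and it dominates the operator norm for Hermitian and anti-Hermitian matrices. We have $p_0\le1$ and

$$
p_k\le\sum_{m=1}^k\zeta^mp_{k-m}+\sum_{j=1}^{k-1}p_jp_{k-j}.
$$

Hence $p_k\le q_k\zeta^k$, where $q_1=1$ and $q_k=3\sum_{j=1}^{k-1}q_jq_{k-j}$. Since $q_k/3^{k-1}$ is a Catalan number, $q_k\le12^k$.

Set $\tilde B=\sum_{k=0}^KP_k$. Then $\|\tilde B-B\|\le2\varepsilon^{2/3}$. In $[H,\tilde B]$ all terms of order at most $K$ cancel, so

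$$
\|[H,\tilde B]\|\le\Delta\sum_{k=0}^K(12\zeta)^k\sum_{m>K-k}\zeta^m\le\Delta(12\zeta)^{K+1}\le J\varepsilon^{K/2}.\qquad\blacksquare
$$

### B. Small values of exponential sums

The next lemma is an elementary relative of the Turán–Nazarov inequality [15]. Its exponent depends only on the number of dominant terms.

**Lemma 2.** *Let $f(\xi)=1+\sum_{l=1}^mA_le^{\lambda_l\xi}$, with real $A_l,\lambda_l$ and $|\lambda_l|\ge\lambda_*>0$. Call at most $n$ of the exponential terms near, and the rest far. Suppose that on an interval $I$,*

$$
\sum_{l\ \rm far}|A_l|e^{\lambda_l\xi}\prod_{j\ \rm near}|1-\lambda_l/\lambda_j|\le\tfrac12. \tag{9}
$$

*If $\eta=(2\delta)^{1/n}\le1/2$, then $\{\xi\in I:|f(\xi)|<\delta\}$ has measure at most $4nm\eta/\lambda_*$.*

*Proof.* With no near terms the set is empty. The bound increases with $n$, so we may assume that the near terms are exactly $l=1,\dots,n$.

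Put $f_0=f$ and $f_j=f_{j-1}-f_{j-1}'/\lambda_j$. Each step removes one near term and preserves the constant term. By (9), $|f_n|\ge1/2$ on $I$.

Let $t_j=\eta^{n-j}/2$, so that $t_0=\delta$ and $t_n=1/2$. Wherever $|f|<\delta$, there is a $j$ with $|f_{j-1}|<t_{j-1}$ and $|f_j|\ge t_j$. At such a point, $|f_{j-1}'|\ge\lambda_*t_j/2$.

By Rolle's theorem, a nonzero sum of at most $m$ real exponentials has fewer than $m$ real zeros. So $f_{j-1}$ has at most $m$ intervals of monotonicity. On each of them, the points just described have measure at most $2t_{j-1}/(\lambda_*t_j/2)=4\eta/\lambda_*$. Summing over these intervals and over $j$ gives the bound. ∎

### C. Proof of Theorem 2

Every bond has the form $(x_0+x',y_0+y')$ with $(x',y')\in\Gamma_\uparrow\times\Gamma_\downarrow$. Its separation is $r+v$, where $v=x'-y'$. By (2), distinct bonds have distinct $v$. Each energy difference in Lemma 1 therefore equals $\pm GF(r)$, where

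$$
F(r)=\sum_vc_ve^{-a|r+v|^2},\qquad c_0=1,\quad c_v\in\{0,\pm1\}.
$$

Call such a sum *admissible* if there is a set $Z$ of at most $2K$ points of $\Gamma_\uparrow\sqcup\Gamma_\downarrow$, all within distance $\ell+\rho$ of the origin, such that every nonzero term has $|v|\le2R$ and has $x'\in Z$ or $y'\in Z$. All the sums that occur are admissible. The definition does not refer to the sample or to $\theta$. Admissible sums have three properties:

1. Each has at most $m=CKR^d$ terms. For $d=1$, at most $CK$ of its vectors $v$ lie in any unit interval.
2. Distinct vectors $v$ differ by at least $c\ell^{-\tau}$, by (2).
3. There are at most $(C\ell^d)^{2K}3^m$ such sums.

In case D, any two configurations differ on at most $2N$ sites. We then require $|Z|\le2N$, which replaces $K$ by $N$ in properties 1 and 3.

Define

$$
\mathcal E=\{r:\ |r|\le\rho,\ |F(r)|<\delta e^{-a|r|^2}\text{ for some admissible }F\}.
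$$

Its boundary lies in the union of a sphere and finitely many zero sets of nonzero analytic functions, so it is Jordan measurable. For $r\notin\mathcal E$, Lemma 1 gives (6) in every sector considered. Then (7) follows from $\|B(t)-B\|\le2\|\tilde B-B\|+|t|\,\|[H,\tilde B]\|$. It remains to estimate $|\mathcal E|$.

*Cases A and D.* Apply Lemma 2 to $f=e^{a|r|^2}F$, with all terms near. For $d=2$, apply it on lines parallel to a unit vector $e$ satisfying $|v\cdot e|\ge|v|/(2m)$ for every term. Such an $e$ exists because each $v\neq0$ excludes at most a fraction $1/(2m)$ of directions.

Thus $\lambda_*\ge c\ell^{-\tau}/m$, and each $F$ contributes measure at most $Cm^3\ell^\tau(2\delta)^{1/m}$. Since $\ell\le CK$, summing over $F$ gives

$$
|\mathcal E|\le e^{CK\ln\Lambda-c'\Lambda/K}\quad\text{(A)},\qquad|\mathcal E|\le C_NK^{2Nd+\tau}e^{-c'\Lambda/N}\quad\text{(D)}.
$$

For the stated choices of $K$, both are below $e^{-\sqrt\Lambda}$ when $\Lambda$ is large. The balance in case A is the one that produces the exponent $1/2$ in Ref. [10].

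*Cases B and C.* Here we treat most terms as far. In case B we may assume $\gamma\ge1/2$, and we set $M=K(\ln\Lambda)^2/\Lambda$. In case C we set $M=K(\ln\Lambda)^2$. In both cases

$$
KM\ge1,\qquad aM^2\ge cKM(\ln\Lambda)^2.
$$

An interval of length $M$ contains at most $CKM$ of the vectors of $F$. In case C this follows from property 1. In case B it follows from property 2, because $\tau=1$ and $\ell\le CK$.

Fix $F$. Divide $[-\rho,\rho]$ into at most $\Lambda^C$ intervals of length at most $M$, on each of which one vector $v_*$ of $F$ minimizes $|r+v|$. On such an interval put

$$
f(r)=F(r)\big/\big(c_{v_*}e^{-a(r+v_*)^2}\big).
$$

Since $|r+v_*|\le|r|$, the inequality defining $\mathcal E$ implies $|f|<\delta$.

Call $v\ne v_*$ near if $|r+v|\le|r+v_*|+M$ somewhere in the interval. The near vectors lie in two intervals of length at most $4M$, so we may take $n=\lceil CKM\rceil$. Each far term of $f$ has modulus at most $e^{-aM^2}$.

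The exponents of $f$ are $-2a(v-v_*)$. By property 2, their moduli are at least $\Lambda^{-C}$ and their ratios are at most $\Lambda^C$ in modulus. The left side of (9) is therefore at most

$$
\exp\big[CKM\ln\Lambda-cKM(\ln\Lambda)^2\big]\le\tfrac12.
$$

Applying Lemma 2 and summing over intervals and over $F$ gives

$$
|\mathcal E|\le\exp\Big[CK(R+\ln\Lambda)-\frac{c\Lambda}{KM}\Big].
$$

Up to logarithms, the two terms in the exponent are $\Lambda^\gamma$ and $\Lambda^{2-2\gamma}$ in case B. In case C, where $R\le C\sqrt\Lambda$, they are at most $\Lambda^{\gamma+1/2}$ and $\Lambda^{1-2\gamma}$. The negative term dominates both the positive one and $\sqrt\Lambda$ when $\gamma<2/3$ and $\gamma<1/6$, respectively. ∎

## VI. Absence of a logarithmic light cone

In conventional MBL, commutators of distant observables obey a bound of the form $C(Lt)^Ce^{-\mathrm{dist}/\xi}$ [16]. We show that the moiré chain violates such a bound, even within an energy window. The use of rare mobile regions follows the physical arguments of Refs. [5,17].

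Take the chain on $[-L,L]$ with $N_\sigma=\lfloor\nu_\sigma L_\sigma\rfloor$ and $\nu_\sigma\in(0,1)$. In this sector let $e_-=\limsup_L\min D/L$ and $e_+=\liminf_L\max D/L$. Packing the two species at opposite ends, or at the same end, shows that $e_-<e_+$.

**Theorem 3.** *Fix any values of $G,a,J_\sigma,\beta$ and any $e\in(e_-,e_+)$. Let $\Pi$ project onto $|H-eL|\le L^{2/3}$ in this sector. There are a time $t=cL$ and a projector $O$, supported on upper sites $x>J_\uparrow t$, such that*

$$
\liminf_{L\to\infty}\|\Pi\,[n_1,O(t)]\,\Pi\|\ge\frac{\sqrt3}{2\pi}.
$$

*Proof.* Choose a small $\eta>0$. In configurations that minimize and maximize $D$, move all particles out of $[-\eta L,\eta L]$, and then place one upper particle at $0$. The energies change by $O(\eta L)$, so they still lie on opposite sides of $eL$.

Connect the two configurations by moving one outside particle at a time. Each move changes $D$ by $O(1)$, so some intermediate configuration has energy $eL+O(1)$.

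In that configuration, put the central particle in the state $(|0\rangle\pm i|1\rangle)/\sqrt2$, and call the resulting states $\Psi_\pm$. Then $\Psi_-=(1-2n_1)\Psi_+$. Distinct hops from a configuration give orthogonal states, so $\|(H-eL)\Psi_\pm\|=O(\sqrt L)$. Hence $\|(1-\Pi)\Psi_\pm\|\to0$.

Let $O$ project onto configurations with at least one upper particle in $(J_\uparrow t,\eta L/2]$. We use the Lieb–Robinson bound for fermions [18]. It states that deleting Hamiltonian terms that reach farther than $b$ from the support of $O$ changes $O(t)$ in norm by at most $CLe^{Ct-c'b}$. For $t=cL$ with $c$ small, we may therefore keep only the terms inside $[-\eta L,\eta L]$. There the state contains one free particle. By the same bound, we may let this particle evolve on the infinite chain.

Its velocity is $2J_\uparrow\sin k$, and $k$ has probability density $(1\pm\sin k)/2\pi$. Therefore

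$$
\langle\Psi_\pm,O(t)\Psi_\pm\rangle\to\int_{\pi/6}^{5\pi/6}(1\pm\sin k)\frac{dk}{2\pi}=\frac13\pm\frac{\sqrt3}{2\pi}.
$$

The difference of the two expectations equals $-2\langle\Psi_-,[n_1,O(t)]\Psi_+\rangle$, which proves the claim. ∎

## VII. Discussion and conclusion

Interactions alone localize particles in a moiré bilayer, on a hierarchy of proven time scales. One pair stays localized forever. With a fixed number of carriers, nonresonant bonds are frozen for a stretched-exponential time. At finite filling they are frozen for longer than any power of $G/J$, in chains and in twisted planar lattices of bounded effective range. The proof of Theorem 2 does not use fermionic signs, so it also applies to hard-core bosons.

These results support the mechanism proposed in Ref. [1], but they qualify its description as MBL. By Theorem 3, no energy density in $(e_-,e_+)$ has a logarithmic light cone that holds for all states.

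We have not proved infinite-time localization at finite density. We have not excluded it for typical states either, because the states in Theorem 3 are rare. We make no claim about level statistics or about the optimality of the exponents $\gamma$. The strong-coupling thresholds have not been evaluated, and they may lie far above the values $G/J\sim10$ studied in Ref. [1].

## References

1. Y.-H. Yang, Z. Xu, L. Ying and Q. Zhu, arXiv:2602.02177.
2. Zeng *et al.*, *Interaction induced moiré systems in twisted bilayer optical lattices*, arXiv:2405.20732.
3. Y. Bar Lev, D. R. Reichman and Y. Sagi, arXiv:1607.04652.
4. P. Sierant, D. Delande and J. Zakrzewski, arXiv:1607.00227.
5. X. Li, D.-L. Deng, Y.-L. Wu and S. Das Sarma, arXiv:1609.01288.
6. J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).
7. W. De Roeck, A. Hannani and F. Huveneers, arXiv:2612.37679.
8. W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, arXiv:2308.08462.
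9. W. De Roeck and F. Huveneers, arXiv:1308.6263.
10. Y. Sun, arXiv:2611.34827.
11. J. Bourgain and I. Kachkovskiy, Geom. Funct. Anal. **29**, 3 (2019).
12. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, arXiv:1509.05386; W. De Roeck and V. Verreet, arXiv:1911.01998.
13. E. I. Dinaburg and Ya. G. Sinai, Funct. Anal. Appl. **9**, 279 (1975); J. Fröhlich, T. Spencer and P. Wittwer, Commun. Math. Phys. **132**, 5 (1990).
14. G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); J. Math. Phys. **43**, 1273 (2002).
15. F. L. Nazarov, St. Petersburg Math. J. **5**, 663 (1994).
16. I. H. Kim, A. Chandran and D. A. Abanin, arXiv:1412.3073.
17. W. De Roeck, F. Huveneers, M. Müller and M. Schiulaz, Phys. Rev. B **93**, 014203 (2016).
18. B. Nachtergaele, R. Sims and A. Young, arXiv:1705.08553.
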